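\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the weak $L^3$ regularity criterion\\
for 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Tsai proved that a distributional solution $(u,p)$ of the 3D
Navier--Stokes equations is locally bounded if $u$ is small in
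$L^\infty_tL^{3,\infty}_x$ and $p\in L^m_tL^1_x$ for some $m>2$. We give a
short, self-contained proof by a single truncation of $|u|$. The proof needs
no hypothesis on the pressure, and it bounds $|u|$ by a constant times its
norm divided by the distance to the parabolic boundary. The steady-state
theorem of Kim and Kozono is an immediate consequence.
\end{abstract}

\section{Introduction}

We consider the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\pd_t u-\Delta u+\Div(u\otimes u)+\nb p=0,\qquad \Div u=0
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^3$ is open and
$0<T\le\infty$. We write $B_r(x)$ for the open ball with center $x$ and
radius $r$, and $B_r=B_r(0)$. The aim is an elementary proof that $u$ is
bounded in the interior when it is small in
$L^\infty(0,T;L^{3,\infty}(\Omega))$.

\begin{definition}
A field $u\in L^2_{loc}(\Omega_T;\R^3)$ is a \emph{very weak solution} of
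\eqref{NS} if $\Div u=0$ in the sense of distributions and
\begin{equation}\label{weak}
\iint_{\Omega_T}u\cdot(-\pd_t\zeta-\Delta\zeta)\,dx\,dt
=\iint_{\Omega_T}\sum_{i,j}u_iu_j\,\pd_i\zeta_j\,dx\,dt
\end{equation}
for all $\zeta\in C_c^\infty(\Omega_T;\R^3)$ with $\Div\zeta=0$.
A pair $(u,p)\in L^2_{loc}\times L^1_{loc}$ is a \emph{distributional
solution} if \eqref{NS} holds in the sense of distributions.
\end{definition}

If $(u,p)$ is a distributional solution, then $u$ is a very weak solution.
Neither notion requires $\nb u$ to be a function.

Interior regularity criteria go back to Serrin \cite{Serrin}, who treated
solutions in the local energy class $L^\infty_tL^2_x\cap L^2_tH^1_x$ that
belong to $L^s_tL^q_x$ with $2/s+3/q<1$. Struwe \cite{Struwe} and Takahashi
\cite{Takahashi} reached the line $2/s+3/q=1$, $q>3$. Kim and Kozono
\cite{KK04} allowed small norms in weak Lebesgue spaces, including the
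endpoint space $L^\infty_tL^{3,\infty}_x$.

Luo and Tsai \cite[Theorem 1.1]{LT} removed the energy class from the
endpoint criterion, assuming instead that $p\in L^m_tL^1_x$ for some $m>2$.
They estimate the pressure, localize the system, and convert it to an
integral equation in $\R^3$. Using an estimate of Yamazaki \cite{Yamazaki},
they construct a more integrable solution of this equation and identify it
with the given one. A subcritical criterion, proved by a vorticity bootstrap,
then gives boundedness. We know of no other proof of their theorem. The recent
papers of Galdi \cite{Galdi} and of Chen, Galdi, Poggi and Schikorra
\cite{CGPS} treat very weak solutions on the line $2/s+3/q=1$, but only for
$q>3$.

To state our result, define
\[
d(x,t)=\min\bigl\{\dist(x,\R^3\setminus\Omega),\sqrt t\,\bigr\},
\qquad (x,t)\in\Omega_T,
\]
where the distance to the empty set is $\infty$.

\begin{theorem}\label{thm1}
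There are absolute constants $\e_1>0$ and $C_0$ such that every very weak
solution $u$ of \eqref{NS} in $\Omega_T$ with
\[
\e=\norm{u}_{L^\infty(0,T;L^{3,\infty}(\Omega))}\le\e_1
\]
satisfies
\begin{equation}\label{main}
|u(x,t)|\le\frac{C_0\,\e}{d(x,t)}\qquad\text{for a.e. }(x,t)\in\Omega_T.
\end{equation}
In particular, if $(u,p)$ is a distributional solution in $B_2\times(0,1)$
and $\norm{u}_{L^\infty(0,1;L^{3,\infty}(B_2))}\le\e_1$, then
$u\in L^\infty(B_1\times(\frac1{10},1))$.
\end{theorem}

\noindent\emph{Comments on Theorem \ref{thm1}}:
\begin{enumerate}
\item The last assertion is the theorem of Luo and Tsai, without their
hypothesis $p\in L^m(0,1;L^1(B_2))$. As in \cite{LT}, the bound holds up to
the final time, and $\e_1$ does not depend on the pressure.

\item The passage to very weak solutions is a real extension. If $a(t)$ is a
small step function with a jump, then $u=(a(t),0,0)$ is a very weak solution
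in $B_2\times(0,1)$ that has no locally integrable pressure. This case of
Serrin's example also shows that continuity in time can fail.

\item The proof uses the Gaussian bounds for the heat kernel, the fundamental
solution of the Laplacian, and elementary facts about integrals and
distributions. It needs no existence, uniqueness or regularity theorem for
the Stokes or Navier--Stokes system, no singular integrals, and no iteration.
\end{enumerate}

The idea is as follows. Convolving the equation with one compactly supported
kernel gives a scalar inequality $|u|\le C\e/r+CI_r(|u|^2)$, where $I_r$ is a
parabolic Riesz potential cut off at a scale $r$ comparable to $d$. If $\e$
is small, the function $C_0\e/d$ satisfies the reverse inequality with room
to spare. Hence the excess
\[
g=\bigl(|u|-C_0\e/d\bigr)_+
\]
satisfies $g\le CI_\infty(g^2)$, \emph{with no source term}. Taking norms in
$L^\infty_tL^{3,\infty}_x$ gives $\norm g\le C\norm g^2$. Since
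$\norm g\le\e$, this forces $g=0$.

The ingredients have a history. The kernel is a cut-off of the potential of
Oseen \cite{Oseen}. Local representation formulas were used by O'Leary
\cite{OLeary} to prove boundedness under subcritical Morrey conditions, and
the same cut-off potential appears in \cite[Section 3]{CGPS}. The domination
of \eqref{NS} by a scalar quadratic equation with a positive kernel is used
for the Cauchy problem by Calder\'on \cite{Calderon} and Lemari\'e-Rieusset
\cite{LR}. The potential estimate in Lemma \ref{lem:pot} is a form of Meyer's
bilinear estimate \cite{Meyer}, see also \cite{Yamazaki}; we include its short
proof. Truncation is the classical device of De Giorgi and Stampacchia, and
Vasseur \cite{Vasseur} applied it to $|u|$ through the local energy
inequality. What we add is the truncation of the scalar inequality at the
variable height $C_0\e/d$. This one step replaces the existence, uniqueness
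and bootstrap arguments of \cite{LT}.

For steady flows we obtain the following statement. It contains the 3D weak
$L^3$ criterion of Kim and Kozono \cite{KK06}, and is equivalent to its
refinement in \cite[Theorem 1.3]{LT}.

\begin{theorem}\label{thm2}
Let $u\in L^2_{loc}(\Omega;\R^3)$ be a very weak solution of the stationary
Navier--Stokes equations with zero force. If
$\e=\norm{u}_{L^{3,\infty}(\Omega)}\le\e_1$, then
$|u(x)|\le C_0\e/\dist(x,\R^3\setminus\Omega)$ for a.e.\ $x\in\Omega$.
\end{theorem}

Section \ref{sec2} contains two lemmas on potentials. Theorem \ref{thm1} is
proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

The letter $C$ denotes absolute constants, and $\nb$, $\Delta$ act on $x$
only. For $z=(x,t)$ let $Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t)$. For a
measurable $f\ge0$ on $\R^3\times\R$ and $0<r\le\infty$, set
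\begin{equation}\label{I.def}
I_rf(z)=\int_0^r\Bigl(\iint_{Q_\rho(z)}f\Bigr)\frac{d\rho}{\rho^5}.
\end{equation}
Note that $I_r1=|B_1|\,r$.

\subsection{Oseen's potential}

Let $L=-\Delta(\pd_t-\Delta)$ and $K=\overline{B_{1/4}}\times[0,\frac1{16}]$.
We denote Dirac masses at the origin by $\delta$.

\begin{lemma}\label{lem:E}
There are $E\in L^1(\R^4)$ and $H\in L^\infty(\R^4)$, both supported in $K$,
and $h\in C_c^\infty(B_{1/4})$, such that
\begin{equation}\label{LE}
LE=\delta(x)\delta(t)+h(x)\delta(t)+H(x,t)
\end{equation}
in the sense of distributions. Moreover $\nb^3E\in L^1(\R^4)$, and
\begin{equation}\label{E.est}
|\nb^3E|*f\le C\,I_1f\qquad\text{for all measurable }f\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(x,t)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and put
\[
\Psi(x,t)=\int_t^\infty\Gamma(x,s)\,ds\quad(t>0),
\qquad \Psi(x,t)=0\quad(t\le0).
\]
For $t>0$ we have $\pd_t\Psi=-\Gamma=\Delta\Psi$. As $t\downarrow0$, the
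function $\Psi(x,t)$ increases to $1/(4\pi|x|)$. Integrating the bound
$|\nb^j\Gamma(x,s)|\le C_j(|x|^2+s)^{-(3+j)/2}$ in $s$ gives
\begin{equation}\label{Psi.est}
|\nb^j\Psi(x,t)|\le C_j\bigl(|x|+\sqrt t\,\bigr)^{-1-j},
\qquad t>0,\ j\ge0.
\end{equation}

Choose $\chi\in C_c^\infty(B_{1/4}\times(-\frac1{16},\frac1{16}))$ equal to
$1$ near the origin, and let $E=\chi\Psi$. Taking account of the jump of $E$
at $t=0$, we find
\[
(\pd_t-\Delta)E=\frac{\chi(x,0)}{4\pi|x|}\,\delta(t)+G,
\qquad G=(\pd_t\chi-\Delta\chi)\Psi-2\nb\chi\cdot\nb\Psi .
\]
Now apply $-\Delta$. Since $\chi(\cdot,0)=1$ near $0$, we have
$-\Delta\bigl(\chi(x,0)/(4\pi|x|)\bigr)=\delta(x)+h(x)$ with
$h\in C_c^\infty(B_{1/4})$. Since $G$ vanishes near the origin,
$H=-\Delta G$ is bounded by \eqref{Psi.est}. This proves \eqref{LE}.

By Fubini's theorem, $I_1f=k*f$, where
\[
k(x,t)=\int_0^1\mathbf 1_{\{|x|<\rho,\ 0<t<\rho^2\}}\frac{d\rho}{\rho^5},
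\qquad \iint k=|B_1|.
\]
For $(x,t)\in K$ with $t>0$, the number $a=|x|+\sqrt t$ is at most $1/2$, so
$k(x,t)\ge\int_a^{2a}\rho^{-5}d\rho=\frac{15}{64}a^{-4}$. By \eqref{Psi.est}
and the Leibniz rule, $|\nb^jE|\le Ck$ for $0\le j\le3$. These derivatives
are therefore integrable. They agree with the distributional derivatives
because $E(\cdot,t)$ is smooth for each $t$. This proves \eqref{E.est}.
\end{proof}

\subsection{A potential estimate in weak $L^3$}

For functions on $\R^3$ and on $\R^3\times\R$, respectively, we use
\[
\norm f_{L^{3,\infty}}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/3},
\qquad
\norm g_X=\esssup_{t}\norm{g(\cdot,t)}_{L^{3,\infty}}.
\]
An equivalent norm on $L^{3,\infty}$ would only change the constants. If
$N=\norm f_{L^{3,\infty}}<\infty$ and $A\subset\R^3$ has finite measure, the
layer cake formula gives Kolmogorov's inequality
\begin{equation}\label{Kol}
\int_A|f|^2\,dx
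\le\int_0^\infty2\lambda\min\{|A|,N^3\lambda^{-3}\}\,d\lambda
=3N^2|A|^{1/3}.
\end{equation}

\begin{lemma}\label{lem:pot}
There is an absolute constant $C_1$ such that
$\norm{I_\infty(g^2)}_X\le C_1\norm g_X^2$ whenever $\norm g_X<\infty$.
\end{lemma}

\begin{proof}
Let $N=\norm g_X$. Fix $t\in\R$ and a set $A\subset\R^3$ of finite measure.
In the integral
\[
\int_A\Bigl(\iint_{Q_\rho(x,t)}g^2\Bigr)dx
=\int_{t-\rho^2}^t\int_{B_\rho}\int_A g(x+y,s)^2\,dx\,dy\,ds
\]
we may apply \eqref{Kol} in $x$, which gives the bound
$CN^2\rho^5|A|^{1/3}$, or in $y$, which gives $CN^2\rho^3|A|$. Hence
\[
\int_AI_\infty(g^2)(x,t)\,dx
\le CN^2\int_0^\infty\min\bigl\{|A|^{1/3},|A|\rho^{-2}\bigr\}\,d\rho
=2CN^2|A|^{2/3}.
\]
For $A=\{x\in B_R: I_\infty(g^2)(x,t)>\lambda\}$ this yields
$\lambda|A|^{1/3}\le2CN^2$. Let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We derive the scalar inequality in \S\ref{S3.1}, truncate it in
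\S\ref{S3.2}, and conclude in \S\ref{S3.3}. Throughout, $u$ is a very weak
solution in $\Omega_T$, extended by zero to $\R^3\times\R$, and
$\e=\norm u_X<\infty$.

\subsection{Reduction to a scalar inequality}\label{S3.1}

\begin{lemma}\label{lem:point}
For each $r>0$ and a.e.\ $z\in\Omega_T$ with $d(z)>r$,
\begin{equation}\label{point}
|u(z)|\le\frac{C\e}r+C\,I_r(|u|^2)(z).
\end{equation}
\end{lemma}

\begin{proof}
The scaling $u_r(x,t)=r\,u(rx,r^2t)$ preserves the equation and the norm
$\e$, and $I_1(|u_r|^2)(x,t)=r\,I_r(|u|^2)(rx,r^2t)$. So we may take $r=1$.

For $\phi\in C_c^\infty(\Omega_T;\R^3)$, use
$\zeta=\curl\curl\phi=\nb\Div\phi-\Delta\phi$ in \eqref{weak}. The term
$\nb\Div\phi$ drops out of the left side because $\Div u=0$. Thus
\begin{equation}\label{Lu}
Lu=-\curl\curl\Div(u\otimes u)
\end{equation}
in the sense of distributions in $\Omega_T$.

Let $U=\{z\in\Omega_T:d(z)>1\}$. This set is open, and $z-K\subset\Omega_T$
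for $z\in U$. Therefore \eqref{Lu} may be convolved with $E$ on $U$.
(Explicitly, we take $\phi=E(-\,\cdot)*\psi$ with
$\psi\in C_c^\infty(U;\R^3)$.) Moving all derivatives onto $E$ and using
\eqref{LE}, we obtain
\begin{equation}\label{rep}
u_i+h*_xu_i+H*u_i
=\sum_{j,l}\bigl[(\delta_{ij}\Delta-\pd_i\pd_j)\pd_lE\bigr]*(u_ju_l)
\qquad\text{in }U,
\end{equation}
where $*_x$ is convolution in $x$ at fixed time. Every term is locally
integrable, so \eqref{rep} holds a.e.\ in $U$.

By \eqref{Kol} and the Cauchy--Schwarz inequality, for a.e.\ $t$ the integral
of $|u(\cdot,t)|$ over any unit ball is at most $C\e$. Since $h$ and $H$ are
bounded and compactly supported, $|h*_xu|+|H*u|\le C\e$ a.e. By
\eqref{E.est}, the right side of \eqref{rep} is at most $CI_1(|u|^2)$ in
absolute value.
\end{proof}

\subsection{Truncation}\label{S3.2}

For a number $M\ge0$, to be chosen below, define
\[
g=\bigl(|u|-M/d\bigr)_+\quad\text{in }\Omega_T,
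\qquad g=0\quad\text{elsewhere}.
\]
Since $0\le g\le|u|$, we have $\norm g_X\le\e$.

\begin{lemma}\label{lem:trunc}
There is an absolute constant $C_2$, independent of $M$, such that
\begin{equation}\label{trunc}
|u|\le C_2\,\frac{\e+M^2}{d}+C_2\,I_\infty(g^2)
\qquad\text{a.e.\ in }\Omega_T.
\end{equation}
\end{lemma}

\begin{proof}
For all $z=(x,t)\in\Omega_T$ outside a null set, \eqref{point} holds for
every positive rational $r<d(z)$. Fix such a point, let $R=d(z)$, and choose
a rational $r\in(R/4,R/2)$. If $(y,s)\in Q_r(z)$, then
$\dist(y,\R^3\setminus\Omega)\ge R/2$ and $s\ge3R^2/4$. Hence $d\ge R/2$ on
$Q_r(z)$, and so
\[
|u|^2\le(g+M/d)^2\le2g^2+8M^2/R^2\qquad\text{on }Q_r(z).
\]
The value $I_rf(z)$ depends only on $f$ in $Q_r(z)$, and $I_r1=|B_1|r$.
Therefore
\[
I_r(|u|^2)(z)\le2I_\infty(g^2)(z)+4|B_1|M^2/R.
\]
Insert this in \eqref{point} and use $1/r<4/R$.
\end{proof}

\subsection{Conclusion of proof}\label{S3.3}

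Set
\[
C_0=2C_2,\qquad
\e_1=\min\Bigl\{\frac1{4C_2^2},\frac1{2C_1C_2}\Bigr\},\qquad
M=C_0\e,
\]
and suppose $\e\le\e_1$. Then $M^2\le\e$, so $C_2(\e+M^2)\le M$. Subtracting
$M/d$ from both sides of \eqref{trunc} and taking positive parts, we get
\[
g\le C_2\,I_\infty(g^2)\qquad\text{a.e.}
\]
By Lemma \ref{lem:pot} and $\norm g_X\le\e$,
\[
\norm g_X\le C_1C_2\norm g_X^2\le C_1C_2\,\e\,\norm g_X
\le\tfrac12\norm g_X .
\]
As $\norm g_X$ is finite, $g=0$ a.e. This is \eqref{main}.

Finally, if $\Omega=B_2$ and $T=1$, then $d\ge1/\sqrt{10}$ on
$B_1\times(\frac1{10},1)$. Hence $|u|\le\sqrt{10}\,C_0\e$ a.e.\ on that set.
\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Regarded as a function of $(x,t)$, the field $u$ is a very weak solution of
\eqref{NS} in $\Omega\times(0,\infty)$ with
$\norm{u}_{L^\infty(0,\infty;L^{3,\infty}(\Omega))}=\e$. By Theorem
\ref{thm1} and Fubini's theorem, there are times $t_n\to\infty$ such that
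$|u(x)|\le C_0\e/d(x,t_n)$ for a.e.\ $x\in\Omega$ and all $n$. Let
$n\to\infty$. \qed

\end{document}
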